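\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{\bf Halting of Charged Viscous Dissipative Cylindrical Collapse With Full Causal Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coupling the Misner--Sharp equation to the Israel--Stewart transport equations gives an effective inertial mass, but does not decide whether a collapse is stopped. We study this question for a charged cylinder with heat flux, bulk viscosity, both shear stresses, viscous/heat coupling and Einstein--Rosen waves. We derive the coupled dynamical equation and, under the dominant energy condition, prove two lower bounds on the radius. If the charge per unit length exceeds the C-energy, the cylinder has a minimal radius that is independent of the equation of state and of all transport coefficients. The bound on the areal radius and the threshold are both optimal. For any charge, and under stated conditions on the viscous stress and the strain rate, $\ln(1/R)$ grows at most linearly with the number of elapsed relaxation times. No equilibrium pressure is needed. In particular, an arbitrarily small causal bulk viscosity with constant relaxation time and constant signal speed keeps a dust cylinder from reaching the axis in finite proper time, whatever its motion.
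\end{abstract}
{\bf Keywords:} Gravitational collapse; Israel--Stewart theory; C-energy.\\
{\bf PACS:} 04.20.Cv; 04.20.Dw; 04.40.Nr

\section{Introduction}

The basic question about a collapsing body is whether anything can stop it. Oppenheimer and Snyder \cite{OS} showed that a homogeneous dust ball contracts without limit. Misner and Sharp \cite{MS} included pressure and wrote the equations of motion in a form close to Newton's law. Since collapse can proceed on the scale of the relaxation times, dissipation has to be described by a hyperbolic theory, such as that of Israel and Stewart \cite{IS,Maa}.

Herrera et al. \cite{H} coupled the full set of transport equations to the spherical Misner--Sharp equation. They found that the inertial and passive gravitational mass densities acquire a common factor $1-\Lambda+\Delta$. Shah and Abbas \cite{SA} obtained such a factor for a charged cylinder with $g_{zz}=1$ and one shear stress. Following \cite{H}, they suggested that a large conductivity could reverse the collapse. Abbas and Nazar \cite{AN} allowed a variable $g_{zz}$ in $f(R)$ gravity, without charge and again with one shear stress. General anisotropic cylinders were treated in \cite{HDO,SB}, with a causal equation for the heat flux only. Herrera and Mart\'{\i}nez \cite{HM} compared the vanishing of the inertia with the linear causality conditions, and Cordeiro et al. \cite{Cor} recently found the nonlinear causality conditions for bulk and shear viscosity. These works give local relations and do not bound the radius.

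The information on the outcome of cylindrical collapse comes mostly from non-dissipative models. Thorne \cite{T65,T72} introduced the C-energy, showed that static fields minimize it, and found that no horizon forms. Hayward \cite{Hay} proved its monotonicity in outward achronal directions. Apostolatos and Thorne \cite{AT} used the C-energy to show that any amount of counter-rotation halts a thin shell. Echeverria \cite{Ech} found that a dust shell without rotation becomes singular in finite proper time. The high-speed approximation of Nakao and Morisawa \cite{NM} indicates that pressure can cause a bounce, but not if the equation of state is too soft.

Our purpose is to pass from the dynamical equation of \cite{SA} to rigorous statements about the outcome. We first show that the charged model of \cite{SA} violates the dominant energy condition, and we replace its main equation by Eq.(\ref{main}), which holds for the general diagonal cylinder. We then establish two halting mechanisms. Theorem 1 gives the optimal minimal radius enforced by charge. Theorem 2 and its corollary show that causal viscosity can prevent collapse to the axis in finite time even without pressure. To our knowledge neither result was known. Neither depends on the value of $1-\Lambda+\Delta$.

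Section 2 describes the source and the field equations. Section 3 contains the dynamical equations and the bound due to charge. In section 4 we bring in the transport equations and obtain the bound due to viscosity. The last section discusses the results and their limits.

\section{Charged Viscous Fluid in a General Cylindrical Geometry}

We use geometrized Gaussian units. In comoving coordinates the interior metric is
\begin{equation}\label{metric}
ds^2=-A^2dt^2+B^2dr^2+R^2d\theta^2+C^2dz^2,
\end{equation}
where $A,B,R,C$ depend on $0\le t<t_*$ and $0\le r\le r_b$. The four-velocity is $V=A^{-1}\partial_t$ and the unit radial vector is $\chi=B^{-1}\partial_r$. We write $D_t$ and $D_r$ for the derivatives along them, and put
\[
W=RC,\qquad \psi=\ln C,\qquad \varphi=\ln(C/R).
\]
Thus $W$ is the areal radius. The acceleration is $a=D_r\ln A$ and the expansion is $\Theta=D_t\ln(BW)$.

The energy-momentum tensor of the matter, without the electric field, is
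\begin{align*}
T_{\alpha\beta}&=\mu V_\alpha V_\beta+(p+\Pi)h_{\alpha\beta}+q_\alpha V_\beta+q_\beta V_\alpha+\epsilon\, l_\alpha l_\beta+\pi_{\alpha\beta},\\
\pi_{\alpha\beta}&=\Omega\left(\chi_\alpha\chi_\beta-\tfrac13h_{\alpha\beta}\right)+\tfrac12\Sigma\left(e^\theta_\alpha e^\theta_\beta-e^z_\alpha e^z_\beta\right).
\end{align*}
Here $h_{\alpha\beta}=g_{\alpha\beta}+V_\alpha V_\beta$, $q^\alpha=q\chi^\alpha$ and $l=V+\chi$, while $e^\theta,e^z$ are unit covectors. The scalars $\mu,p,\Pi,q$ and $\epsilon\ge0$ are the energy density, pressure, bulk stress, heat flux and radiation density. A cylinder admits two shear stresses, $\Omega$ and $\Sigma$. We abbreviate
\[
\rho=\mu+\epsilon,\qquad j=q+\epsilon,\qquad P_r=p+\Pi+\epsilon+\tfrac23\Omega .
\]
The baryon current $nV^\alpha$, with $n>0$, and the electric current $\zeta V^\alpha$ are conserved. Hence $\Theta=-D_t\ln n$. The baryon number $N$ and charge $Q$ per unit $z$, and the radial electric field $E$, are given by
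\begin{equation}\label{NQ}
dN=2\pi nBW\,dr,\qquad dQ=2\pi\zeta BW\,dr,\qquad E=\frac{2Q}{W}.
\end{equation}

Let Latin indices and $\nabla$ refer to the $(t,r)$ part $g_{ab}$ of the metric. The corresponding field equations are
\[
-\frac{\nabla_a\nabla_bR}{R}-\frac{\nabla_a\nabla_bC}{C}+g_{ab}\left(\frac{\nabla^2R}{R}+\frac{\nabla^2C}{C}+\frac{\nabla R\cdot\nabla C}{RC}\right)=8\pi T_{ab}-E^2g_{ab}.
\]
Subtracting $g_{ab}$ times the trace and using $R=We^{-\psi}$, we get
\begin{align}
\nabla_a\nabla_bW&=W_{,a}\psi_{,b}+W_{,b}\psi_{,a}-g_{ab}\nabla W\cdot\nabla\psi-W{\cal K}_{ab},\label{hess}\\
{\cal K}_{ab}&=2\psi_{,a}\psi_{,b}-g_{ab}|\nabla\psi|^2+E^2g_{ab}+8\pi\left(T_{ab}-g_{ab}T^c{}_c\right).\nonumber
\end{align}
These also hold outside the fluid. With $\Box$ the four-dimensional wave operator, the $zz$ component of the Ricci tensor gives
\begin{equation}\label{wave}
-\Box\psi=4\pi(\rho-P_r-\Sigma)+E^2.
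\end{equation}
The model of \cite{SA} has $\psi=\Sigma=0$, so Eq.(\ref{wave}) forces $P_r=\rho+E^2/4\pi$. Its fluid therefore violates the dominant energy condition wherever $E\neq0$. For this reason we keep both $C$ and $\Sigma$.

Where $\nabla W$ is spacelike we define
\begin{equation}\label{defs}
e^{-\gamma}=\frac{|\nabla W|}{C},\qquad M=\frac{1-e^{-\gamma}}{4},\qquad \lambda=\frac{|Q|}{C},\qquad y=2\lambda e^{\gamma}.
\end{equation}
Here $\lambda$ is the charge per unit proper length. We use $M$ as the measure of C-energy; the version in \cite{Hay} equals $M-2M^2$. Let $\nu$ be the unit vector along $\nabla W$. Differentiating $C^{-2}|\nabla W|^2$ with the help of Eq.(\ref{hess}) gives Hayward's first law \cite{Hay} in the form
\begin{equation}\label{first}
\nabla_aM=\tfrac14R\,{\cal K}_{ab}\nu^b .
\end{equation}

All our bounds are derived under the following assumptions.
\begin{itemize}
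\item[(A1)] For $t<t_*$ the fluid is smooth and the axis is regular, so that $\gamma=0$ on it. The fluid is joined without a surface layer to an exterior of the form (\ref{metric}), the metric being $C^1$ and piecewise smooth. The exterior has no charges, but may contain gravitational waves and neutral radiation.
\item[(A2)] Inside and outside, $T_{ab}X^aY^b\ge0$ for all future causal radial vectors $X,Y$. This follows from the dominant energy condition. In the fluid it means $\rho\ge P_r$ and $\rho+P_r\ge2|j|$.
\item[(A3)] The slice $t=0$ extends as a spacelike slice to a reference cylinder in the exterior. On this piece of slice $\nabla W$ is spacelike and points outward. The fluid region under study lies in its future domain of dependence ${\cal D}$.
\end{itemize}
The values on the reference cylinder are written $W_0,R_0,C_0,\gamma_0,M_0,\lambda_0,y_0$. They are part of the initial data.

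\section{Dynamical Equations}

We take as velocity $U=D_tW/C$, and put $H=D_rW/C$. Then $H^2-U^2=e^{-2\gamma}$, and $U=D_tR$ when $C=1$. The $VV$ component of Eq.(\ref{hess}) is
\begin{equation}\label{DU}
D_tU=Ha-\Gamma,\quad \Gamma=-HD_r\psi+R\left[(D_t\psi)^2+(D_r\psi)^2+8\pi P_r-E^2\right].
\end{equation}
In the weak field $-\psi$ is the Newtonian potential, so the first term of $\Gamma$ is the Newtonian attraction. The radial conservation law is
\begin{equation}\label{mom}
(\rho+P_r)a+D_tj+j\left(2\Theta-\frac UR\right)+D_rP_r+\frac{\epsilon H}{R}+{\cal A}=\zeta E,
\end{equation}
where ${\cal A}=\Omega H/R+\frac12\Sigma D_r\varphi$. We shall combine these two equations in section 4. First we draw out the consequences of Eq.(\ref{first}), which hold for any transport law.

\subsection{Estimates from the C-energy}

We begin with the argument, essentially Thorne's \cite{T72}, that no cylinder in ${\cal D}$ is trapped. Let $k_-$ be the affine tangent of a future ingoing radial null ray. Let $k_+$ be the outgoing null vector, parallel along the ray, with $k_+\cdot k_-=-1$. Equation (\ref{hess}) and (A2) give
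\begin{align*}
k_-\left(C^{-2}k_-W\right)&=-C^{-2}W\left[2(k_-\psi)^2+8\pi T(k_-,k_-)\right]\le0,\\
k_-\left(k_+W\right)&=W\left[E^2+8\pi T(k_+,k_-)\right]\ge0 .
\end{align*}
Every event of ${\cal D}$ off the axis lies on such a ray starting from the initial slice, where $k_-W<0<k_+W$. These signs persist. So $\nabla W$ is spacelike and outward in ${\cal D}$, and $H>|U|$.

Let $e_0$ be the future unit radial vector orthogonal to $\nu$. An outward spacelike or null radial curve has a tangent $X=\nu+we_0$ with $|w|\le1$, and
\begin{equation}\label{KX}
{\cal K}(X,\nu)=(X\psi)^2+(1-w^2)(e_0\psi)^2+E^2+8\pi T(e_0,e_0+w\nu).
\end{equation}
Every term is non-negative. Since $X\ln W=e^{-\gamma}/R>0$, we can use $\ln W$ as parameter. A prime will denote $d/d\ln W$ along the curve. By Eq.(\ref{first}), $\gamma'=e^{2\gamma}R^2{\cal K}(X,\nu)$, and therefore
\begin{equation}\label{key}
\gamma'\ge\psi'^2+y^2 .
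\end{equation}

Through any event of the fluid off the axis we draw the following outward curve. It runs from the axis to the event along $t=$ const, then back along the ingoing null ray to the initial slice, and then along that slice to the reference cylinder. At the event put
\[
L=\ln(W_0/W),\qquad x=\ln(C/C_0).
\]
Integrating (\ref{key}) along this curve and using the Cauchy--Schwarz inequality, as in Moser's estimate for radial functions \cite{Mos}, we find
\begin{equation}\label{moser}
0\le\gamma\le\gamma_0,\qquad L\ge0,\qquad |x|\le\sqrt{\gamma_0L}.
\end{equation}

Next consider a layer of fluid at fixed $t$ in which $\mu\ge|q|$, and put $\bar\mu=\sqrt{\mu^2-q^2}$. We have $\nu=e^\gamma(H\chi-UV)$. Keeping only the matter term of ${\cal K}(\chi,\nu)$ gives
\[
D_rM\ge2\pi Re^{\gamma}(\rho H+jU)\ge2\pi Re^{\gamma}(\mu H+qU)\ge2\pi R\bar\mu .
\]
The last step uses $(\mu H+qU)^2=\bar\mu^2e^{-2\gamma}+(\mu U+qH)^2$. Also $dN/(nR)=2\pi\,dW/H$, and $H\ge e^{-\gamma_0}$. Integrating over the layer, we obtain
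\begin{equation}\label{ints}
\int\frac{\bar\mu}{nC}\,dN\le M_0,\qquad\int\frac{dN}{nR}\le2\pi e^{\gamma_0}W_0 .
\end{equation}

\subsection{Halting by charge}

In flat space the field energy between two radii is $\lambda^2L$, which diverges as the inner radius shrinks. In general relativity the cylinder can avoid this barrier by stretching along its axis, which lowers $\lambda$. We now find how far this can go.

Take the event on the surface $r=r_b$. Beyond it the curve lies in the exterior, where $Q$ is constant. Completing the square in (\ref{key}), in the manner of Bogomolny \cite{Bog}, gives
\begin{equation}\label{bps}
M'\ge\tfrac14e^{-\gamma}(\psi'^2+y^2)\ge\lambda|\psi'|=|\lambda'| .
\end{equation}
Hence $M-\lambda$ does not decrease outward. Suppose that $M_0<\lambda_0$. Then $\lambda\ge M+\lambda_0-M_0$ on the exterior part of the curve. The first inequality in (\ref{bps}) also gives $M'\ge\lambda^2\ge(M+\lambda_0-M_0)^2$, and integration yields
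\begin{equation}\label{simple}
L\le\frac{1}{\lambda_0-M_0}-\frac1{\lambda_0}.
\end{equation}

To get the best bound we use a Hamilton--Jacobi comparison function, guided by Thorne's principle that static fields minimize the C-energy \cite{T65}. For $b>0$ let $f(v)=v^2+b(1+2v)$. Define $L_*(\gamma,y)$ through the parameters $u\ge0$ and $b$ by
\begin{equation}\label{Lstar}
y^2=f(u),\quad\gamma=\int_0^u\frac{v^2+f(v)}{(1+2v)f(v)}\,dv,\quad L_*=\int_0^u\frac{dv}{(1+2v)f(v)} .
\end{equation}
Fix $y>0$ and let $u$ increase from $0$ to $y$. Then $b=(y^2-u^2)/(1+2u)$ decreases to $0$. Consequently $\gamma$ increases, with positive derivative, from $0$ to $\ln(1+2y)$, while $L_*$ increases from $0$ to $\infty$. So $L_*$ is a smooth non-negative function on the set $0\le\gamma<\ln(1+2y)$. By Eq.(\ref{defs}) this is exactly the set $0\le M<\lambda$.

This function satisfies
\begin{equation}\label{dL}
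(y^2-u^2)\,dL_*=(1+2u)\,d\gamma-2u\,d\ln y .
\end{equation}
Indeed, $y^2-u^2=b(1+2u)$, and the coefficient of $du$ on each side is $b/y^2$. After division by $1+2u$, equality of the coefficients of $db$ reads
\[
-b\int_0^u\frac{dv}{f^2}=-\int_0^u\frac{v^2dv}{f^2}-\frac{u}{f(u)},
\]
which follows from $d(v/f)/dv=(b-v^2)/f^2$.

The exterior part of our curve stays in the set $M<\lambda$, and on it $(\ln y)'=\gamma'-\psi'$. Equations (\ref{dL}) and (\ref{key}) then give
\[
(y^2-u^2)L_*'=\gamma'+2u\psi'\ge(\psi'+u)^2+y^2-u^2 .
\]
Thus $L_*'\ge1$. Since $L_*\ge0$ at the surface, we conclude that $L\le L_*(\gamma_0,y_0)$.

To see that this cannot be improved, prescribe $W_0$, $C_0$, $Q\neq0$ and $\gamma_0>0$. We construct time-symmetric data for charged dust with spatial metric $C^{-2}(e^{2\gamma}dW^2+W^2d\theta^2)+C^2dz^2$. Apart from Gauss' law (\ref{NQ}), the only constraint is
\begin{equation}\label{ham}
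\gamma'=\psi'^2+y^2+8\pi R^2e^{2\gamma}\mu .
\end{equation}
Choose $\gamma_1\in(0,\gamma_0)$ with $\gamma_0-\gamma_1<\ln(1+2y_0)$. Let $(u,b)$ correspond to $(\gamma_0-\gamma_1,y_0)$ in Eq.(\ref{Lstar}). Starting from $v=u$ at $W_0$, solve
\[
v'=(1+2v)f(v),\qquad\psi'=-v,\qquad\gamma'=v^2+f(v)
\]
inward until $v=0$, at a radius $W_1$. The functions $\ln y$ and $\frac12\ln f(v)$ agree at $W_0$, and both have derivative $(v+b)(1+2v)$. Hence $y^2=f(v)$, and (\ref{ham}) holds with $\mu=0$. At $W_1$ we have
\[
\gamma=\gamma_1,\qquad\psi'=0,\qquad\ln(W_0/W_1)=L_*(\gamma_0-\gamma_1,y_0).
\]
For $W<W_1$ keep $C$ constant, so that (\ref{ham}) becomes $-(e^{-2\gamma})'=8\lambda^2+16\pi R^2\mu$. Place the charge in a layer below $W_1$ so thin that the first term integrates to less than $1-e^{-2\gamma_1}$. A constant $\mu>0$ supplies the remainder and makes $\gamma=0$ on the axis.

If $M_0<\lambda_0$, we let $\gamma_1\to0$, and $\ln(W_0/W_1)\to L_*(\gamma_0,y_0)$. Since (\ref{simple}) applies to these data, it also bounds $L_*(\gamma_0,y_0)$. If $M_0\ge\lambda_0$, we let $\gamma_0-\gamma_1\to\ln(1+2y_0)$, and $W_1\to0$. Finally, $R/R_0=e^{-L}\lambda/\lambda_0$ on the surface. We have proved the following.

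\begin{theorem}
Assume (A1)--(A3) and $M_0<\lambda_0$. For any equation of state and any transport coefficients, the surface of the cylinder satisfies, for all $t<t_*$,
\begin{equation}\label{thm1}
W\ge W_0\,e^{-L_*(\gamma_0,y_0)},\qquad R\ge R_0\left(1-\frac{M_0}{\lambda_0}\right)e^{-L_*(\gamma_0,y_0)} .
\end{equation}
Here $L_*$ is given by Eq.(\ref{Lstar}), and $L_*(\gamma_0,y_0)\le M_0/[\lambda_0(\lambda_0-M_0)]$. Regular initial data with the same $W_0,M_0,\lambda_0$ come arbitrarily close to the bound on $W$. If $M_0\ge\lambda_0>0$, there are such data with arbitrarily small $W$ at the surface.
\end{theorem}

For $M_0\ll\lambda_0$ the estimate (\ref{simple}) reduces to the electrostatic barrier $\lambda_0^2L\le M_0$. The loss of the barrier at $M_0=\lambda_0$ is a relativistic effect, and it cannot be seen if $g_{zz}$ is held fixed.

\section{The Transport Equations}

We use the full Israel--Stewart equations in the form given in \cite{H}:
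\begin{align}
\tau_0\dot\Pi+\Pi&=-\xi\Theta+\alpha_0\xi q^\alpha{}_{;\alpha}-\frac{\xi T}{2}\left(\frac{\tau_0V^\alpha}{\xi T}\right)_{;\alpha}\Pi,\label{bulk}\\
\tau_1\dot q_\alpha+q_\alpha&=-\kappa h_\alpha^\beta\Big[(1+\alpha_0\Pi)T_{,\beta}+\alpha_1\pi_\beta^\mu T_{,\mu}+T\big(a\chi_\beta-\alpha_0\Pi_{,\beta}-\alpha_1\pi^\mu_{\beta;\mu}\big)\Big]\nonumber\\
&\quad-\frac{\kappa T^2}{2}\left(\frac{\tau_1V^\beta}{\kappa T^2}\right)_{;\beta}q_\alpha,\label{heat}\\
\tau_2\dot\pi_{\alpha\beta}+\pi_{\alpha\beta}&=-2\eta\sigma_{\alpha\beta}+2\eta\alpha_1q_{\langle\alpha;\beta\rangle}-\eta T\left(\frac{\tau_2V^\mu}{2\eta T}\right)_{;\mu}\pi_{\alpha\beta}.\label{shear}
\end{align}
A dot is the projected derivative along $V$, and angle brackets denote the projected symmetric trace-free part, so that $\sigma_{\alpha\beta}=V_{\langle\alpha;\beta\rangle}$. The temperature $T$, conductivity $\kappa$, viscosities $\xi,\eta$ and relaxation times $\tau_i$ are positive functions of state. The viscous/heat coupling coefficients are $\alpha_0$ and $\alpha_1$. When one kind of dissipation is absent, its equation is dropped.

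Since $q^\alpha{}_{;\alpha}=D_rq+q(a+H/R)$, Eq.(\ref{bulk}) gives, wherever $2\xi+\tau_0\Pi\ne0$,
\begin{align*}
\Theta&=\frac{2\alpha_0\xi q}{2\xi+\tau_0\Pi}\,a+\tilde\Theta,\\
\tilde\Theta&=\frac{2}{2\xi+\tau_0\Pi}\left[\alpha_0\xi\left(D_rq+\frac{qH}R\right)-\tau_0D_t\Pi-\Pi-\frac{\tau_0\Pi}2D_t\ln\frac{\tau_0}{\xi T}\right].
\end{align*}
Since $\chi^\beta\pi^\mu_{\beta;\mu}=\frac23(D_r\Omega+\Omega a)+{\cal A}$, Eq.(\ref{heat}) gives
\begin{align*}
D_tq&=-\frac{\kappa T}{\tau_1}\left(1-\tfrac23\alpha_1\Omega\right)a-\tfrac12q\Theta-{\cal Q},\\
{\cal Q}&=\frac q{\tau_1}+\frac q2D_t\ln\frac{\tau_1}{\kappa T^2}+\frac\kappa{\tau_1}\left(1+\alpha_0\Pi+\tfrac23\alpha_1\Omega\right)D_rT\\
&\quad-\frac{\kappa T}{\tau_1}\left[\alpha_0D_r\Pi+\alpha_1\left(\tfrac23D_r\Omega+{\cal A}\right)\right].
\end{align*}
We insert both in Eq.(\ref{mom}), multiply by $H$, and eliminate $Ha$ with Eq.(\ref{DU}). The result is
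\begin{align}
(\rho+P_r)(1-\Lambda+\Delta)(D_tU+\Gamma)=H\Big[&\zeta E-D_rP_r-{\cal A}+{\cal Q}-D_t\epsilon\nonumber\\
&+\frac{jU-\epsilon H}R-\tfrac12(3q+4\epsilon)\tilde\Theta\Big],\label{main}
\end{align}
where
\[
\Lambda=\frac{\kappa T\left(1-\frac23\alpha_1\Omega\right)}{\tau_1(\rho+P_r)},\qquad\Delta=\frac{\alpha_0\xi q\,(3q+4\epsilon)}{(2\xi+\tau_0\Pi)(\rho+P_r)} .
\]
Thus the factor of \cite{H,SA} survives in the presence of gravitational waves and the second shear stress. It multiplies inertia and gravity alike, and the right side of (\ref{main}) has no definite sign. To learn the outcome we must integrate the transport equations along the flow.

\subsection{Halting by viscosity}

Two of the stresses obey equations of the same form. We treat them together through the following notation for the stress, modulus, relaxation time, strain and effective strain rate:
\[
\begin{array}{l|ccccc}
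&S&G&\tau&\ell&\hat\sigma\\ \hline
\text{bulk}&\Pi&\xi/\tau_0&\tau_0&\ln n&D_t\ln n+\alpha_0q^\alpha{}_{;\alpha}\\
\text{shear}&\Sigma&2\eta/\tau_2&\tau_2&\varphi&D_t\varphi-\alpha_1qD_r\varphi
\end{array}
\]
In the orthonormal frame, the $\theta\theta$ component minus the $zz$ component equals $-D_t\varphi$ for $\sigma_{\alpha\beta}$, and $-qD_r\varphi$ for $q_{\langle\alpha;\beta\rangle}$. Using $\Theta=-D_t\ln n$, both Eq.(\ref{bulk}) and this difference of components of Eq.(\ref{shear}) become
\[
D_tS-\tfrac12S\,D_t\ln(nGT)+S/\tau=G\hat\sigma .
\]
Equivalently,
\begin{equation}\label{ode}
D_tY+\frac Y\tau=Z\hat\sigma,\qquad Y=\frac S{\sqrt{nGT}},\qquad Z=\sqrt{\frac G{nT}} .
\end{equation}

Choose either row of the table. Fix a layer $0<r_1\le r\le r_2\le r_b$, however thin, with baryon number ${\cal N}>0$ per unit $z$. The number of relaxation times that have elapsed in it is
\[
{\cal T}(t)=\max_{r_1\le r\le r_2}\int_0^t\frac{A\,dt}{\tau}.
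\]
We assume that in this layer, for some positive constants $T_*$ and $k_1$,
\begin{equation}\label{B}
T\ge T_*,\qquad\mu>|q|,\qquad G\le k_1\bar\mu .
\end{equation}
The last condition is of the kind imposed by causality, since $G/(\mu+p)$ sets the squared speed of viscous signals. We assume further that one of the following holds in the layer.
\begin{itemize}
\item[(I)] \emph{General dissipation.} For some positive constants $Z_*$, $k$ and $\vartheta$,
\[
Z\ge Z_*,\qquad|S|\le kG,\qquad\hat\sigma\ge\vartheta\max(D_t\ell,0).
\]
In this case we put $c=k/\vartheta$.
\item[(II)] \emph{Bulk viscosity with arbitrary motion.} Only bulk viscosity is present, so that $q=\epsilon=\pi_{\alpha\beta}=0$. The modulus is $\xi/\tau_0=c_b^2\,nTs$, where $s$ is the equilibrium entropy per baryon and $c_b>0$ is constant. The Israel--Stewart entropy per baryon, $s-Y^2/2$, is positive at $t=0$. In this case we put $c=\sqrt2/c_b$.
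\end{itemize}
In (I), the first condition says that the modulus is at least a fixed multiple of $nT$, as it is for the shear modulus of a dilute gas. The second is weaker than the near-equilibrium condition $|S|\ll G$. The third says that the compression has not been reversed and that the coupling term leaves at least a fixed fraction of it. If the relevant coupling coefficient vanishes, it amounts to $D_t\ell\ge0$.

We first show that in both cases strain forces $Z$ to grow. More precisely, throughout the layer
\begin{equation}\label{stiff}
\ell\le c\,({\cal T}+\ln Z)+K_1 .
\end{equation}
Here and below, $K_i$ and $K$ depend only on the initial data, the layer and the constants in the hypotheses.

In case (I) define
\[
\Phi(Y)=\int_0^Y\frac{dv}{\max(kZ_*,|v|)} .
\]
Since $|Y|/Z=|S|/G\le k$, we have $\max(kZ_*,|Y|)\le kZ$. This gives $|\Phi|\le1+\ln(Z/Z_*)$. Together with Eq.(\ref{ode}) and $\hat\sigma\ge0$, it also gives
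\[
D_t\Phi\ge\frac{\hat\sigma}{k}-\frac1\tau\ge\frac{D_t\ell}{c}-\frac1\tau .
\]
Integration along each world line proves (\ref{stiff}).

In case (II), energy conservation and the Gibbs relation give $nTD_ts=-\Pi\Theta$, that is, $D_ts=YZ\,D_t\ell$. Since $Z^2=2s/c^2$, we obtain the closed system
\[
D_tZ=c^{-2}Y\,D_t\ell,\qquad D_tY=Z\,D_t\ell-Y/\tau .
\]
It implies $D_t(c^2Z^2-Y^2)=2Y^2/\tau\ge0$. As $c^2Z^2-Y^2=2s-Y^2$ is positive initially,
\begin{equation}\label{cone}
|Y|<cZ
\end{equation}
at all times. The same system then gives
\[
D_t\ln(cZ+Y)=\frac{D_t\ell}{c}-\frac{Y}{\tau(cZ+Y)}\ge\frac{D_t\ell}{c}-\frac1{2\tau}.
\]
Integrating, and using $cZ+Y<2cZ$, we again obtain (\ref{stiff}). No sign of $D_t\ell$ was needed.

We now show that the C-energy does not allow such growth. Fix $t$. Divide each inequality in (\ref{ints}) by its right side and add the two. The total integral is at most $2$, so on some shell of the layer the total integrand is at most $2/{\cal N}$. On that shell
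\[
\frac{\bar\mu}{n}\le\frac{2M_0C}{\cal N},\qquad n\ge\frac{{\cal N}e^{-\gamma_0}}{4\pi W_0R}.
\]
The first inequality and (\ref{B}) give $Z^2\le2k_1M_0C/(T_*{\cal N})$, so that $\ln Z\le\frac12x+K_2$. Since $\ln(R_0/R)=L+x$, the second gives $\ln n\ge L+x-K_3$. Moreover $\varphi=L+2x+\ln(C_0/R_0)$ identically. For either row of the table we therefore have $\ell\ge L-2|x|-K_4$.

Inserting these bounds in (\ref{stiff}) and using (\ref{moser}), we find on that shell
\[
L\le c\,{\cal T}+K+\left(2+\frac c2\right)\sqrt{\gamma_0L},
\]
with $K\ge0$. Hence
\[
\sqrt L\le\sqrt{c\,{\cal T}+K}+\left(2+\frac c2\right)\sqrt{\gamma_0}.
\]
Because $W$ increases with $r$, this bound also holds on every shell with $r\ge r_2$. On such a shell (\ref{moser}) gives $\ln(R_0/R)=L+x\le(\sqrt L+\frac12\sqrt{\gamma_0})^2$. We arrive at our second result.

\begin{theorem}
Assume (A1)--(A3). Suppose that (\ref{B}) and one of (I), (II) hold in some layer $r_1\le r\le r_2$. Then, for any charge, every shell with $r\ge r_2$ satisfies
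\begin{equation}\label{thm2}
\ln\frac{R_0}{R}\le\left[\sqrt{c\,{\cal T}(t)+K}+\frac{5+c}{2}\sqrt{\gamma_0}\right]^2
\end{equation}
for all $t<t_*$, with $K$ independent of $t$. In particular, none of these shells reaches the axis within finitely many relaxation times. If $\tau$ has a positive lower bound, none reaches it within a finite proper time of the layer.
\end{theorem}

In case (I) heat conduction, radiation, both viscosities and both couplings may be present, and only one row of the table has to meet the hypotheses. No lower bound on the pressure was used in either case.

Consider finally the softest example, viscous dust. It has $p=0$, constant temperature, $\mu=nTs$ and $\xi=c_b^2\tau_0\mu$, with no other dissipation. This is the pressureless case of the usual barotropic model of causal bulk viscosity \cite{Maa}, and $c_b$ is the speed of viscous signals. Conditions (\ref{B}) hold with $k_1=c_b^2$. The entropy condition in (II) reads $|\Pi|<\sqrt2\,c_b\mu$. By (\ref{cone}), whose proof did not use (A2), this inequality persists. For $c_b^2\le\frac12$ it implies the dominant energy condition. Every hypothesis on the fluid variables thus follows from the initial data.

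\begin{corollary}
Let a charged or neutral dust cylinder with electrovacuum exterior satisfy (A1) and (A3). Let its bulk viscosity be $\xi=c_b^2\tau_0\mu$, with constants $\tau_0>0$ and $0<c_b^2\le\frac12$, and let $|\Pi|<\sqrt2\,c_b\mu$ initially. Then (\ref{thm2}) holds for every layer, with $c=\sqrt2/c_b$ and with $\tau_0{\cal T}$ equal to the greatest proper time elapsed in the layer. However small $c_b$ is, no shell with $r>0$ reaches the axis while these proper times remain bounded.
\end{corollary}

In this example $|S|/G$ stays bounded for every history of compression, however fast. A bound on the stress ratio therefore does not by itself limit the rate of collapse. The limit comes from the finite C-energy.

\section{Conclusion}

Earlier work on the full causal approach identified the factor by which dissipation changes the inertia of a collapsing fluid, and left the fate of the collapse open. We have derived the corresponding equation (\ref{main}) for a charged cylinder with gravitational waves and both shear stresses. We have also shown that charge and viscosity each limit the collapse, by mechanisms that do not involve this factor.

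Charge enforces the minimal radius (\ref{thm1}) when the charge per unit length exceeds the C-energy. No heat flow, viscous stress or gravitational radiation compatible with (A2) can overcome this barrier, and it cannot be improved in terms of $W_0$, $M_0$ and $\lambda_0$.

Viscosity acts differently. Under rapid compression the transport equations make the energy per baryon grow as a power of $1/R$. Stretching of the axis can dilute this energy only by a factor $\exp\sqrt{\gamma_0L}$, which grows more slowly than any power. The finite C-energy then gives the bound (\ref{thm2}). This applies even to dust, for which the inviscid studies \cite{Ech,NM} point to a singularity on the axis.

These results are a priori bounds for classical solutions in ${\cal D}$. They do not assert global existence, and they do not exclude shocks or other losses of regularity. In Theorem 2 the reference cylinder may be placed as far out as the initial slice is untrapped, whereas in Theorem 1 it must lie where $M<\lambda$. The optimality in Theorem 1 is shown with initial data; we have not proved that a cylinder with $M_0\ge\lambda_0$ evolves to zero radius. Theorem 2 permits a slow contraction lasting infinitely many relaxation times, and these could fit into a finite proper time if $\tau\to0$ fast enough. It would be interesting to remove the condition on $\hat\sigma$ in case (I), and to include rotation and magnetic fields.

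\end{document}
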